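\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Zhu}{Zhu}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\al}{\alpha}
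\newcommand{\la}{\lambda}
\newcommand{\vp}{\varpi}

\title[A boundary $W$-algebra and quantum $E_8$]{The subregular boundary $W$-algebra of type $E_8$\\ and quantum $E_8$ below the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textbf{Abstract.} We prove that the subregular boundary $W$-algebra of type $E_8$ is isomorphic to a principal $W$-algebra of type $E_8$ at a non-admissible level, and that its modular tensor category is the semisimplified tilting category of quantum $E_8$ at a root of unity of order $29$. We obtain closed formulas for the modular data of all exceptional $W$-algebras of type $E_8$ with denominator $29$, which answers a question of Arakawa, Blatt, van Ekeren and Yan. The isomorphism follows from a uniqueness theorem: the vertex algebra is determined by its central charge and its $q$-character.

\section{Introduction}

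Let $\g$ be a simple Lie algebra and $\mathbb{O}\subset\g$ a nilpotent orbit. We write $\W(\mathbb{O},p/u)$ for the simple affine $W$-algebra of level $-h^\vee+p/u$ attached to $\mathbb{O}$. At an admissible level one orbit, determined by $u$, yields a lisse and rational vertex algebra \cite{Ar,AE,Mc}. These are the exceptional $W$-algebras, and those with $p=h^\vee$ are the boundary $W$-algebras. They are one of the main sources of modular tensor categories, and a basic problem is to say which categories they produce.

For the principal orbit, the modular data are built from those of two quantum groups, at roots of unity governed by $p$ and by $u$ \cite{FKW}. For the other orbits $u$ is too small, and the alcove of the second quantum group is empty. Progress has come from comparison with principal $W$-algebras of smaller rank. Arakawa, Blatt, van Ekeren and Yan \cite{ABEY} make this comparison in type $A$ for characters and modular data. Van Ekeren and Nakatsuka \cite{vEN} prove isomorphisms of this kind in exceptional types.

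The subregular orbit $E_8(a_1)$ with $u=29$ is singled out in \cite{ABEY} as a case not covered by such isomorphisms. The modular datum of $\W(E_8(a_1),31/29)$, which has rank $44$, is recorded there through numerical values, minimal polynomials and Galois orbits, and the authors ask for a description in terms of the root system. We give one, by identifying both the corresponding boundary $W$-algebra and its tensor category.

For a primitive $29$th root of unity $\xi$, let $\T(\xi)$ be the category of tilting modules over Lusztig's quantum group $U_\xi(E_8)$, modulo negligible morphisms. The Coxeter number of $E_8$ is $30$, so the simple objects of $\T(\xi)$ are not indexed by an alcove. For a dominant weight $\la=\sum\la_i\vp_i$, in Bourbaki's numbering, put
\[
m(\la)=2\la_1+3\la_2+4\la_3+5\la_4+4\la_5+3\la_6+2\la_7+\la_8,
\]
and define a set of $35+8+1=44$ dominant weights by
\[
\Lambda=\{\la\mid m(\la)\le5\}\ \cup\ \{\la\mid m(\la)=6,\ \la_2+\la_3>0\}\ \cup\ \{2\vp_2+\vp_8\}.
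\]
Throughout, $\zeta=e^{2\pi i/29}$, and the principal orbit is denoted by its Bala--Carter label $E_8$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item There is an isomorphism of conformal vertex algebras
\[
\W(E_8(a_1),30/29)\cong\W(E_8,24/29).
\]
\item The category of modules over this vertex algebra is equivalent to $\T(\zeta^{12})$ as a ribbon category.
\item Each $\T(\xi)$ is modular, and its simple objects are the Weyl modules with highest weight in $\Lambda$.
\end{enumerate}
\end{thm}

The level on the right in (1) is not admissible, and neither is its Feigin--Frenkel dual. So the theorem also proves that a non-admissible principal $W$-algebra is lisse and rational, with $44$ irreducible modules. The non-admissible principal $W$-algebras shown to be rational in \cite{ACK} are all isomorphic to the $(2,5)$ Virasoro minimal model. Many isomorphisms between admissible and non-admissible $W$-algebras have been predicted from Argyres--Douglas theories \cite{XY,Xie}. We do not know of an earlier statement of this one.

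Write $\chi_\la$ for the Weyl character of highest weight $\la$.

\begin{cor}\label{cor:main}
Let $p\ge30$ be prime to $29$ and put $\xi=\zeta^{12p}$. The category of $\W(E_8(a_1),p/29)$-modules is a product $\mathcal{O}_p\boxtimes\mathcal{D}_p$ of modular categories, where $\mathcal{O}_p$ has the fusion rules of $L_{p-30}(E_8)$ and the following hold.
\begin{enumerate}
\item The simple objects of $\mathcal{D}_p$ can be indexed by $\Lambda$ so that the $S$-matrix and twists are
\[
\frac{S_{\la\mu}}{S_{00}}=\chi_\la\bigl(\xi^{2(\mu+\rho)}\bigr)\,\chi_\mu\bigl(\xi^{2\rho}\bigr),\qquad \vartheta_\la=\xi^{(\la,\la+2\rho)}.
\]
\item If $p\equiv1\pmod{29}$, then $\mathcal{D}_p\simeq\T(\xi)$ as ribbon categories.
\end{enumerate}
\end{cor}

For $p=31$ the factor $\mathcal{O}_p$ is trivial, and (1) with $\xi=\zeta^{24}$ answers the question of \cite{ABEY}. We expect (2) to hold for every $p$, but for the other residues we prove only the equality of modular data.

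Characters do not determine vertex algebras in general, as is pointed out in \cite{ABEY}. In the present case they do, and this is how we prove Theorem \ref{thm:main}(1). Let $P_h(V)$ be the space of Virasoro primary vectors of weight $h$ in $V$.

\begin{thm}\label{thm:unique}
Let $V=\bigoplus_{n\ge0}V_n$ be a simple vertex operator algebra of central charge $-7518/29$, with $V_0=\C\vac$ and $V_1=0$. Suppose that $\dim P_8(V)=1$, that $P_h(V)=0$ for all other $h$ with $1\le h\le13$, and that $\dim P_{16}(V)\le1$. Then $V\cong\W(E_8(a_1),30/29)$.
\end{thm}

The proof, in Section \ref{sec:iso}, begins with crossing symmetry, in the tradition of \cite{BFK}. It then uses the description of Zhu's $C_2$-algebra by Arakawa and Yan \cite{AY}. In Section \ref{sec:cat} we use the coset realisation of the principal $W$-algebra \cite{ACL,ACK} to compute the link invariants of one module, and recover the category from them by the result of Section \ref{sec:general}. All the calculations made here can be checked by hand.

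\section{Background and notation}

From now on $\g=E_8$, with Weyl group $W$, root lattice $Q$ and highest root $\theta=\vp_8$. Roots have norm $2$. We put $C(\mu)=(\mu,\mu+2\rho)$. The module $\g\otimes\g$ has five summands, with highest weights and Casimir values
\begin{equation}\label{eq:five}
\mu=0,\ \vp_8,\ \vp_1,\ \vp_7,\ 2\vp_8,\qquad C(\mu)=0,\ 60,\ 96,\ 120,\ 124.
\end{equation}
These values are distinct modulo $29$. The pair $(|\mu|^2,(\mu,\rho))$ is $(2,29)$ for $\vp_8$ and $(4,46)$ for $\vp_1$. Every other nonzero dominant weight has $|\mu|^2\ge6$ and $(\mu,\rho)\ge57$.

We abbreviate
\[
A=\W(E_8(a_1),30/29),\qquad B=\W(E_8,24/29),\qquad c=-\tfrac{7518}{29}.
\]
The Dynkin grading of $E_8(a_1)$ is defined by $x_0=\rho-\vp_4$. We have $|\rho|^2=620$, $(\rho,x_0)=485$ and $|x_0|^2=380$. The central charges of $A$ and $B$ are
\[
10-12\cdot\tfrac{29}{30}\,\bigl|\rho-\tfrac{30}{29}x_0\bigr|^2\qquad\text{and}\qquad 8-12\cdot\tfrac{29}{24}\,\bigl|\rho-\tfrac{24}{29}\rho\bigr|^2,
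\]
and both equal $c$.

\subsection{Subregular $W$-algebras with denominator $29$}

The following facts are taken from \cite{AE} and \cite[Sections 3.3 and 3.4]{ABEY}. The algebra $\W_p=\W(E_8(a_1),p/29)$ is the Drinfeld--Sokolov reduction of the simple affine vertex algebra. It is self-dual, lisse and rational, so its category of modules $\Rep\W_p$ is modular \cite{Hu}.

The irreducible modules $M_{\nu,\eta}$ are indexed by a regular dominant weight $\nu$ of level $p$ and a weight $\eta$ from a list of $44$ that does not depend on $p$. The vacuum module is $M_{\rho,x_0}$. The conformal dimensions are
\begin{equation}\label{eq:h}
h_{\nu,\eta}=\frac{29}{2p}\bigl(|\nu|^2-|\rho|^2\bigr)+\frac{p}{58}\bigl(|\eta|^2-|x_0|^2\bigr)-(\nu,\eta)+(\rho,x_0).
\end{equation}
Since the weight lattice equals $Q$, the $S$-matrix is a constant multiple of
\begin{equation}\label{eq:S}
\Bigl(\sum_{y\in W}\det(y)\,e^{-2\pi i\frac{29}{p}(y\nu,\nu')}\Bigr)\cdot s_{\eta\eta'}(\zeta^p),
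\end{equation}
where the $s_{\eta\eta'}$ are Laurent polynomials over $\Q$ that do not depend on $p$.

\begin{lemma}\label{lem:weights}
The conformal dimensions of the $44$ irreducible $A$-modules lie in $\frac1{29}\Z$. Exactly one of these modules other than $A$ has integral conformal dimension. We call it $Z$; its conformal dimension is $-10$.
\end{lemma}

\begin{proof}
For $p=30$ we have $\nu=\rho$. By \eqref{eq:h}, $h_{\rho,\eta}\in\frac1{29}\Z$, and whether it is an integer does not depend on $p$. The table for $p=31$ in \cite[Section 3.4]{ABEY} has two integral entries, at $\eta=x_0$ and at $\eta=\rho+\vp_1-\vp_5+\vp_8$. The second weight has $|\eta|^2=554$ and $(\rho,\eta)=585$, which gives $-10$ when $p=30$.
\end{proof}

\subsection{Primary vectors}\label{subsec:prim}

Write $c=13-6(t+t^{-1})$. Then $(t-t^{-1})^2=7547\cdot8243/174^2$, so $t$ is irrational. Hence the universal Virasoro vertex algebra of central charge $c$ is simple. Moreover a zero $h_{r,s}$ of the Kac determinant is rational only if $r=s$, and $h_{r,r}=(r^2-1)(1-c)/24>32$ for $r\ge2$. So the Verma modules of highest weight $1,\dots,16$ are irreducible.

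Let $V=\bigoplus_{n\ge0}V_n$ be simple of central charge $c$, with $V_0=\C\vac$ and $V_1=0$. It has a nondegenerate invariant form with $(\vac,\vac)=1$ \cite{Li}. The space $P_h(V)$ is the orthogonal complement of $\sum_{n>0}L_{-n}V_{h-n}$ in $V_h$. By induction on $h\le16$, the form is nondegenerate on $P_h(V)$, and $V_h$ is the orthogonal sum of the weight $h$ parts of the Virasoro modules generated by $P_0(V),\dots,P_h(V)$. In particular
\begin{equation}\label{eq:prim}
\prod_{n\ge1}(1-q^n)\cdot\sum_n\dim V_n\,q^n=1-q+\sum_{h=1}^{16}\dim P_h(V)\,q^h+O(q^{17}).
\end{equation}

\subsection{Tilting modules}

We write $\Delta(\la)$, $\nabla(\la)$, $L(\la)$ and $T(\la)$ for the Weyl, dual Weyl, simple and indecomposable tilting modules of $U_\xi(\g)$ with highest weight $\la$. The twist acts on $\Delta(\la)$ by $\xi^{C(\la)}$. Tilting modules form a ribbon category \cite{An}. Its quotient $\T(\xi)$ is semisimple, and the simple objects of $\T(\xi)$ are the $T(\la)$ of nonzero quantum dimension \cite{EO}. The remaining $T(\la)$ are called negligible, and their direct sums form a tensor ideal.

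We use the linkage principle: if $\Delta(\mu)$ is a Weyl factor of $T(\la)$, then $\mu+\rho\in W(\la+\rho)+29Q$. We also use the sum formula for the Jantzen filtration of $\Delta(\la)$, whose first term $\Delta(\la)^1$ is the radical:
\begin{equation}\label{eq:jantzen}
\sum_{i>0}\ch\Delta(\la)^i=\sum_{\gamma>0}\ \sum_{0<29n<(\la+\rho,\gamma)}\chi_{\la-((\la+\rho,\gamma)-29n)\gamma}.
\end{equation}
Here $\chi_\mu$ is defined by Weyl's formula for every weight $\mu$. Neither statement requires the order of $\xi$ to exceed the Coxeter number \cite{An2,AK}.

\section{A general result on modular categories}\label{sec:general}

Let $X$ be a self-dual simple object of a braided fusion category over $\C$. Choose $\iota:\vac\to X\otimes X$ and $\epsilon:X\otimes X\to\vac$ with $\epsilon\iota=1$, and put $\pi=\iota\epsilon$. For $b$ in the group algebra of the braid group $\mathrm{Br}_{2n}$, define
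\[
t_X(b)=\epsilon^{\otimes n}\circ b\circ\iota^{\otimes n}\in\C.
\]
For a braid $b$ this is a normalised invariant of its plat closure. We call $X$ \emph{separated} if $\pi$ is a polynomial in the braiding of $X$ with itself.

The next proposition follows the strategy of \cite{KWe,TW}, with a theorem of Godfard in place of a skein relation. The last part of the proof is Brugui\`eres' argument for the uniqueness of modularisation \cite{Br}.

\begin{prop}\label{prop:recognition}
Let $\CC$ and $\CC'$ be nondegenerate braided fusion categories, generated by separated objects $X$ and $X'$. If $t_X=t_{X'}$, then there is a braided equivalence $\CC\simeq\CC'$ taking $X$ to $X'$.
\end{prop}

\begin{proof}
Let $\mathcal{F}$ be the free linear braided monoidal category on one object and morphisms $\iota,\epsilon$ with $\epsilon\iota=1$. It has braided functors $F,F'$ to $\CC,\CC'$, with kernels $I,I'$. By naturality of the braiding, each morphism of $\mathcal{F}$ has the form $(\id\otimes\epsilon^{\otimes r})\,b\,(\id\otimes\iota^{\otimes s})$, with $b$ a linear combination of braids. Hence $F$ and $F'$ agree on $\End(\vac)$.

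Let $\CC_0$ be the additive Karoubi envelope of $\mathcal{F}/I$. The pure braid group representations of a braided fusion category are semisimple \cite[Theorem 1.1]{Go}, and hence so are those of the full braid groups. So the image $\mathcal{B}_N$ of $\C\mathrm{Br}_N$ in $\End_\CC(X^{\otimes N})$ is a semisimple algebra. For large $r$, the algebra $\End_{\CC_0}(X^{\otimes n})$ is the corner of $\mathcal{B}_{n+2r}$ cut out by the idempotent $\id\otimes\pi^{\otimes r}\in\mathcal{B}_{n+2r}$, so it too is semisimple. In $\CC_0$ the object $X^{\otimes n}$ is a summand of $X^{\otimes(n+2)}$, and there are no nonzero morphisms between powers of different parity. Therefore $\CC_0$ is semisimple.

It is also rigid with simple unit, so any nonzero tensor ideal of $\CC_0$ contains $\id_\vac$. The image of $I'$ does not contain $\id_\vac$, so $I'\subset I$. By symmetry $I=I'$. We obtain braided functors $F:\CC_0\to\CC$ and $F':\CC_0\to\CC'$, and every object of either target is a summand of an object in the image.

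Consider the ind-object $R=\bigoplus_S S\otimes\Hom(FS,\vac)$, the sum running over the simple objects of $\CC_0$. It is a commutative algebra, and $\Hom(FS,FS')=\Hom(S,R\otimes S')$. This identifies $\CC$, as a braided category, with the Karoubi envelope of the category of free $R$-modules.

Let $f:FS\to\vac$ be nonzero, with $S$ simple, and let $j:S\to R$ be the corresponding monomorphism. For any $S'$, the morphism $f\otimes\id_{FS'}$ is unchanged by composition with the double braiding. The same then holds for $j\otimes\id_{S'}$, so the double braiding of $S$ with $S'$ is trivial. Thus $R$ depends only on the restriction of $F$ to the M\"uger centre $\mathcal{E}$ of $\CC_0$.

Since $\CC$ is nondegenerate, $F$ maps $\mathcal{E}$ to multiples of $\vac$, so it restricts to a symmetric fibre functor on $\mathcal{E}$. The same is true of $F'$. The isomorphisms between these fibre functors form a nonempty affine scheme \cite[Theorem 3.2]{DM}. Its coordinate ring has countable dimension, so it has a $\C$-point. Hence the algebras attached to $F$ and $F'$ are isomorphic, and $\CC\simeq\CC'$.
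\end{proof}

\section{Isomorphism of vertex algebras}\label{sec:iso}

\subsection{The two algebras in low weight}

We denote Zhu's $C_2$-algebra of $V$ by $R_V$.

\begin{lemma}\label{lem:A}
For $1\le h\le16$, the space $P_h(A)$ is one-dimensional if $h=8,14$ and zero otherwise. If $x,y,z$ are the classes of the conformal vector and of nonzero primary vectors of weights $8$ and $14$, then
\[
R_A=\C[x,y,z]/(\partial_x\Phi,\partial_y\Phi,\partial_z\Phi)
\]
for a polynomial $\Phi$ of weight $30$. In particular $\dim R_A=44$.
\end{lemma}

\begin{proof}
The subregular Slodowy slice has coordinates $x_d$ of conformal weights
\[
d=2,6,8,10,12,14,15,18,20,24,
\]
and the Dynkin grading has $\dim\g_n=\#\{d\mid d>n\}$ for $n\ge0$. By the product formula (\cite{KW}, \cite[Proposition 3.1]{ABEY}), the character of $A$ is $\prod(1-q^n)^{-e_n}$, where for $0<n<29$
\[
e_n=\dim\g_0-\dim\g_n-\dim\g_{29-n}.
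\]
Thus $e_1=0$, and $e_n$ is $1$ for $2\le n\le7$, is $2$ for $8\le n\le13$, is $3$ for $n=14,15$, and is $2$ for $n=16$. The series \eqref{eq:prim} is $1-q+q^8+q^{14}+O(q^{17})$, which proves the first claim.

By \cite[Theorem 2]{AY}, $R_A$ is the Jacobian ring of a polynomial $\widetilde\Phi$ of weight $30$ in the $x_d$. Let $\m\subset R_A$ be the maximal ideal. For $2<h\le16$, the weight $h$ part of $\m/\m^2$ is spanned by the image of $P_h(A)$. So it vanishes for $h=6,10,12,15$, and the monomials $x_6x_{24}$, $x_{10}x_{20}$, $x_{12}x_{18}$ and $x_{15}^2$ must all occur in $\widetilde\Phi$. By the splitting lemma, a graded change of coordinates turns $\widetilde\Phi$ into the sum of these four monomials and a polynomial $\Phi$ in three variables of weights $2,8,14$. These may be taken to be $x,y,z$.

As $A$ is lisse, the partial derivatives of $\Phi$ form a regular sequence. Hence
\[
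\dim R_A=\frac{28\cdot22\cdot16}{2\cdot8\cdot14}=44.\qedhere
\]
\end{proof}

Put $k=-30+24/29$ and $k'=-30+24/5$. By \cite{ACL}, \cite[Theorems 4.2 and 4.3]{ACK} and Feigin--Frenkel duality, the universal principal $W$-algebra and its simple quotient are the cosets
\begin{equation}\label{eq:coset}
\W^k(\g)=\bigl(V^{k'}(\g)\otimes L_1(\g)\bigr)^{\g[t]},\qquad B=\bigl(L_{k'}(\g)\otimes L_1(\g)\bigr)^{\g[t]}.
\end{equation}

\begin{lemma}\label{lem:B}
The vertex algebra $B$ satisfies the hypotheses of Theorem \ref{thm:unique}.
\end{lemma}

\begin{proof}
The algebra $\W^k(\g)$ is freely generated in weights $2,8,12,14,18,20,24,30$. So its Virasoro composition factors of highest weight at most $16$ have highest weights $0,8,12,14,16$, each occurring once. We must show that the factor of weight $8$ survives in $B$ and that the factor of weight $12$ does not.

A singular vector of $V^{k'}(\g)$ with $\g$-weight $\mu\ne0$ has degree $5C(\mu)/48$. This is not an integer for $\mu=\vp_8$, and it is at least $10$ otherwise. Hence $V^{k'}(\g)\to L_{k'}(\g)$ is injective in degrees below $10$. By \eqref{eq:coset} so is $\W^k(\g)\to B$, and the factor of weight $8$ survives.

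Now expand $\ch L_k(\g)=\sum_\mu n_\mu\ch V^k(\mu)$ in characters of Weyl modules. At the levels $k$ and $-6=-30+24$, the integral Weyl groups of the vacuum weight are the same Coxeter group, acting on $\rho$ as $W\ltimes24Q$. By the character formula of Kashiwara and Tanisaki \cite{KT}, the $n_\mu$ are the same at the two levels.

At level $-6$ the module $V^{-6}(\mu)$ starts in degree $C(\mu)/48$, and $V^{-6}(\g)$ has a singular vector of weight $\vp_1$ in degree $2$ \cite{AM}. So $n_0=1$, $n_{\vp_8}=0$ and $n_{\vp_1}\le-1$.

Principal reduction is exact on these modules \cite{Ar}, and the reduction of $V^k(\mu)$ has lowest weight
\[
\tfrac{29}{48}C(\mu)-(\mu,\rho)=\tfrac{29}{48}|\mu|^2+\tfrac5{24}(\mu,\rho).
\]
This equals $12$ for $\mu=\vp_1$ and exceeds $12$ for $\mu\ne0,\vp_8,\vp_1$. Hence the reduction of $L_k(\g)$ is a quotient of $\W^k(\g)$ by an ideal of lowest weight $12$. It surjects onto $B$, so the factor of weight $12$ is absent from $B$.
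\end{proof}

Theorem \ref{thm:main}(1) therefore follows from Theorem \ref{thm:unique}, which we now prove.

\subsection{Equality of four-point functions}

Let $V$ be as in Theorem \ref{thm:unique}. By Lemma \ref{lem:A}, the algebra $A$ is an example. Choose $w\in P_8(V)$ with $(w,w)=1$. For $0\le h\le16$ let $N_h$ be the orthogonal projection of $w_{(15-h)}w$ to $P_h(V)$. Then $N_0=\vac$, and $N_8=\gamma w$ for a scalar $\gamma$. Skew symmetry gives $N_{15}=0$, so $N_{14}$ and $N_{16}$ are the only other $N_h$ that can be nonzero.

By Section \ref{subsec:prim} and Virasoro covariance, each $w_{(j)}w$ with $j\ge-1$ is a sum of descendants of the $N_h$, with coefficients that depend only on $c$. The function $G(x)=(w,Y(w,1)Y(w,x)w)$ accordingly satisfies
\begin{equation}\label{eq:blocks}
x^{16}G(x)=\sum_{h=0}^{16}(N_h,N_h)\,x^hF_h(x)+O(x^{17}),
\end{equation}
where $F_h=1+O(x)$ is the Virasoro block with internal weight $h$ and external weights $8$.

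\begin{prop}\label{prop:four}
The number $\gamma^2$ is the same for $V$ as for $A$, and $N_{16}=0$.
\end{prop}

\begin{proof}
The function $G$ is rational, with poles of order at most $16$ at $0$ and $1$ and no others. It satisfies $G(x)=G(1-x)=x^{-16}G(1/x)$. Put $r=x(1-x)$ and $s=1-x+x^2$. Then $r^{16}s^{-16}G$ is invariant under the anharmonic group, and its only poles are at $s=0$, of order at most $16$. So it is a polynomial of degree at most $5$ in $r^2/s^3$. In terms of $y=x^2/(1-x)$, this says that $x^{16}G$ is a linear combination of the functions $y^i(1+y)^{16-3i}$ with $0\le i\le5$.

Let $\delta=\gamma_V^2-\gamma_A^2$. By \eqref{eq:blocks}, for some $\delta'$,
\[
x^{16}(G_V-G_A)=\delta\,y^4(1+y)^4+\delta'\,y^5(1+y)=\delta\,x^8F_8(x)+O(x^{14}).
\]
Suppose $\delta\ne0$. Then $x^8F_8=y^4(1+a_1y+a_2y^2)+O(x^{13})$ with $a_2-a_1=2$. We refute this modulo $29$.

Extend the $29$-adic valuation to $\Q(\sqrt c)$, so that $c^{-1/2}$ lies in the maximal ideal. In level $n\le4$ of the Verma module generated by $w$, take the basis
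\[
c^{-l/2}L_{-n_1}\cdots L_{-n_l}L_{-1}^jw,\qquad n_1\ge\dots\ge n_l\ge2.
\]
Each factor $c$ in an inner product uses up one mode $L_{-n_i}$ from each side. So the Gram matrix is integral. Modulo the maximal ideal it is diagonal, and each diagonal entry is a product of positive integers less than $29$ and powers of $\frac12$. The coefficient of $x^n$ in $F_8$ is the inverse Gram matrix evaluated on the vector of three-point coefficients, whose entries are integers times $c^{-l/2}$. Hence only $l=0$ contributes modulo $29$, and up to order $x^{12}$ we have
\[
x^8F_8\equiv x^8\,{}_2F_1(8,8;16;x)=y^4\,{}_2F_1\bigl(4,4;\tfrac{17}2;-\tfrac y4\bigr)=y^4\bigl(1-\tfrac8{17}y+\tfrac{50}{323}y^2+\cdots\bigr).
\]
Thus $a_2-a_1-2\equiv-444/323\not\equiv0\pmod{29}$, a contradiction.

So $\delta=0$, whence $\delta'=0$ and $G_V=G_A$. By \eqref{eq:blocks} the norm of $N_{16}$ is the same in $V$ as in $A$, where it is zero because $P_{16}(A)=0$. The form is nondegenerate on $P_{16}(V)$, which has dimension at most one. Hence $N_{16}=0$.
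\end{proof}

Replacing $w$ by $-w$ if necessary, we assume $\gamma_V=\gamma_A$. We need the descendants of $v=N_{14}$ explicitly. They contribute $v$, $\frac12L_{-1}v$ and $(aL_{-1}^2+bL_{-2})v$ to $w_{(1)}w$, $w_{(0)}w$ and $w_{(-1)}w$ respectively. Applying $L_1$ and $L_2$ gives $58a+3b=\frac{15}2$ and $84a+(56+\frac c2)b=22$, so
\begin{equation}\label{eq:ab}
a=\frac{111}{28\cdot29},\qquad b=-\frac17.
\end{equation}

\subsection{Proof of Theorem \ref{thm:unique}}

Let $D$ be the vertex subalgebra of the direct product $A\times V$ generated by the diagonal vectors $\omega=(\omega_A,\omega_V)$ and $w=(w_A,w_V)$. We show that both projections from $D$ are isomorphisms.

The expressions for $w_{(j)}w$, $j\ge-1$, are the same in $A$ and in $V$. So they hold in $D$, with $v=(v_A,v_V)\in D$. Let $D^n$ be the span of the vectors obtained from $\vac$ by applying modes of $\omega$ and at most $n$ modes of $w$. This filtration is compatible with all products. In the vertex algebra $\gr D$, where $w$ has degree $1$ and $v$ has degree $2$, we have
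\begin{equation}\label{eq:gr}
[w_{(m)},w_{(n)}]=\frac{m-n}2\,v_{(m+n-1)},\qquad w_{(-1)}w=(aL_{-1}^2+bL_{-2})v.
\end{equation}

\begin{lemma}\label{lem:gr}
In $\gr D$ we have $w_{(j)}v=0$ for all $j\ge-1$, and $v_{(-1)}v=0$.
\end{lemma}

\begin{proof}
Suppose $j\ge-1$ is maximal with $w_{(j)}v\ne0$. This vector has weight $21-j$, so $j\le21$. Apply $w_{(j+2)}$ to the second relation in \eqref{eq:gr}. Since $[L_m,w_{(n)}]=(7m+7-n)w_{(m+n)}$, the right side becomes
\[
\bigl(a(j+1)(j+2)+b(j+9)\bigr)\,w_{(j)}v.
\]
Skew symmetry gives $v_{(j)}w=(-1)^{j+1}w_{(j)}v$.

If $j\ge0$, the left side becomes $(-1)^{j+1}\frac{j+3}2\,w_{(j)}v$. By \eqref{eq:ab} this forces $29$ to divide $(j+1)(j+2)$, which is impossible. If $j=-1$, the left side becomes $2w_{(-1)}v$, and $2\ne8b$. This proves the first claim. The second follows from $v_{(-1)}=[w_{(1)},w_{(-1)}]$.
\end{proof}

So in $\gr D$ the vector $v$ commutes with $w$, and hence with $v=w_{(1)}w$. The modes of $\vac,\omega,w,v$ therefore span a Lie algebra of operators on $\gr D$. By the PBW theorem and induction on $n$, the space $D^n$ is spanned by normally ordered monomials of degree at most $n$ in $\omega,w,v$ and their derivatives. In particular $D_0=\C\vac$, and $R_D=\C[x,y,z]/I_D$, where $x,y,z$ are the classes of $\omega,w,v$.

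By Lemma \ref{lem:gr}, $w_{(-1)}v\in D^2$ and $v_{(-1)}v\in D^3$. Together with the formula for $w_{(-1)}w$, and comparing weights, this shows that $I_D$ contains homogeneous elements
\begin{equation}\label{eq:rel}
r_{16}\equiv y^2,\qquad r_{22}\equiv yz,\qquad r_{28}\equiv z^2\pmod x.
\end{equation}

We claim that $v_A\ne0$. Otherwise $r_{16}$ gives a nonzero relation of weight $16$ in $R_A$ involving only $x$ and $y$. In the notation of Lemma \ref{lem:A} it must be proportional to $\partial_z\Phi$. Then $\Phi$ has degree at most one in $z$, so $\Phi\in(x,y)^2$. This makes $R_A$ infinite dimensional, which is false.

By Lemma \ref{lem:A}, the map $R_D\to R_A$ is therefore surjective, and so is $D\to A$. The ideal $I_A\supset I_D$ defining $R_A$ has three generators, of weights $16$, $22$ and $28$. Reducing \eqref{eq:rel} modulo $x$ shows that $r_{16}\ne0$, $r_{22}\notin(r_{16})$ and $r_{28}\notin(r_{16},r_{22})$. So these elements generate $I_A$, and $\dim R_D=\dim R_A=44$.

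By \cite{Zhu} we have $\dim\Zhu(D)\le\dim R_D=44$, while $\Zhu(A)$ has $44$ simple modules. So the surjection $\Zhu(D)\to\Zhu(A)$ is bijective. By Lemma \ref{lem:weights}, the lowest weight of a nonzero $D$-module is never a positive integer. The kernel of $D\to A$ and the cokernel of $D\to V$ are $D$-modules graded by positive integers, so both vanish. Thus $V$ is a quotient of the simple vertex algebra $A$, and $V\cong A$. \qed

\section{Equivalence of tensor categories}\label{sec:cat}

\subsection{Parametrisation of simple objects}

Here we prove Theorem \ref{thm:main}(3). The set $\Lambda$ comes from the subregular cell of the affine Weyl group, as Ostrik's description of tensor ideals above the Coxeter number \cite{Os} would suggest. Our argument uses \eqref{eq:jantzen} and no tilting character formula.

Let $\beta_0=\theta,\beta_1,\dots,\beta_5$ be the roots of heights $29,28,\dots,24$. Their successive differences are $\al_8,\al_7,\al_6,\al_5,\al_4$. We have $\beta_5=\vp_2+\vp_3-\vp_4$ and $m(\la)=(\la,\beta_5)$. For a dominant weight $\la$, put $m=m(\la)$ and $e(\gamma)=(\la+\rho,\gamma)-29$. The roots of heights $23$ and $22$ are
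\begin{align*}
\gamma_2&=\beta_5-\al_2=\vp_3-\vp_2,& e(\gamma_2)&=m-6-\la_2,\\
\gamma_3&=\beta_5-\al_3=\vp_1+\vp_2-\vp_3,& e(\gamma_3)&=m-6-\la_3,\\
\gamma_{23}&=\gamma_2-\al_3=\vp_1-\beta_5,& e(\gamma_{23})&=m-7-\la_2-\la_3,\\
\gamma_{13}&=\gamma_3-\al_1=\vp_2-\vp_1,& e(\gamma_{13})&=m-7-\la_1-\la_3.
\end{align*}
All lower roots have $e\le m-8-\la_2$, and $e(\theta)\le2m$. Two distinct roots among these ten have inner product $1$, except for the orthogonal pairs
\[
\{\beta_5,\gamma_{23}\},\quad\{\gamma_2,\gamma_3\},\quad\{\gamma_2,\gamma_{13}\},\quad\{\gamma_{23},\gamma_{13}\}.
\]

Call a positive root $\beta$ a \emph{wall} of $\la$ if $29$ divides $(\la+\rho,\beta)$. The weight $0$ has the single wall $\theta$. By Weyl's formula, $\chi_\la(\xi^{2\rho})\ne0$ exactly when $\la$ has a single wall. Linked weights have equally many walls, so $T(\la)$ is negligible if $\la$ has more than one.

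Consider the dominant weights with $m\le7$, or with $m=8$ and $\la_2=2$. Their walls are the zeros of $e$ among the ten roots above. Those with a single wall $\beta$ are listed in the following table, where $\la_*=2\vp_2+\vp_8$.
\[
\begin{array}{c|l|c|c|c}
&\la&\beta&\gamma\perp\beta\text{ with }e(\gamma)>0&\la'\\ \hline
1&m\le5&\beta_m&\text{none}&\\
2&m=6,\ \la_2>0&\gamma_3&\text{none}&\\
3&m=6,\ \la_3>0&\gamma_2&\text{none}&\\
4&\la_*&\gamma_{13}&\text{none}&\\ \hline
5&m=7,\ (\la_2,\la_3)=(0,0),\ \la_1>0&\gamma_{23}&\beta_5&\la-\vp_1\\
6&m=7,\ (\la_2,\la_3)=(0,1)&\gamma_3&\gamma_2&\la-\gamma_2\\
7&m=7,\ (\la_2,\la_3)=(1,0),\ \la_1>0&\gamma_2&\gamma_3&\la-\gamma_3\\
8&m=8,\ \la_2=2,\ \la_1=0&\gamma_2&\gamma_3,\ \gamma_{13}&\la-\gamma_{13}
\end{array}
\]
Rows 1--4 make up $\Lambda$. In rows 5--7 the weight $\la'$ lies in $\Lambda$, and in row 8 it belongs to row 7.

\begin{lemma}\label{lem:table}
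For $\la\in\Lambda$, the module $T(\la)=\Delta(\la)$ is simple and not negligible. In rows 5--7, $T(\la)$ is negligible. In row 8 it is negligible if it is a summand of $T(\theta)\otimes T(\la_*)$.
\end{lemma}

\begin{proof}
The sum \eqref{eq:jantzen} is $\sum_{e(\gamma)>0}\chi_{\la-e(\gamma)\gamma}$. If $(\gamma,\beta)=1$, then $\la+\rho-e(\gamma)\gamma$ is orthogonal to the root $\gamma-\beta$, and the term vanishes. So only the roots $\gamma$ listed in the table contribute. This proves the first claim.

In rows 6 and 7 the sum is $\chi_{\la'}$. In row 5 it is $\chi_{\la-2\beta_5}$, which equals $\chi_{\la'}$ by reflection in $\al_2$ and $\al_3$. In row 8 it is $\chi_{\la'}+\chi_{\la-2\gamma_3}=\chi_{\la'}-\chi_{\la''}$, by reflection in $\al_1$. In each case the sum is $\ch L(\la')$, so the radical of $\Delta(\la)$ is $L(\la')$.

We obtain exact sequences $0\to L(\la)\to\nabla(\la)\to\nabla(\la')\to\nabla(\la'')\to0$, with $\nabla(\la'')$ omitted in rows 5--7. They show that $\Ext^j(\Delta(\mu),L(\la))$ is $\C$ when $\nabla(\mu)$ is the term in degree $j$ of this resolution, and is zero otherwise. Ringel's construction of $T(\la)$ by successive extensions \cite{Ri} now gives
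\[
\ch T(\la)=\chi_\la+\chi_{\la'}+n\chi_{\la''},
\]
where the last term can occur only in row 8. There $\la''-\la_*$ pairs to $-2$ with $\al_2$ and is not $-\al_2$, so it is not a weight of $\g$. Hence $\Delta(\la'')$ is not a Weyl factor of $T(\theta)\otimes T(\la_*)$, and $n=0$ under our hypothesis.

Finally, $\chi_{\la'}=\chi_\mu$ with $\mu+\rho=s_\gamma(\la+\rho)+29\gamma$ for a root $\gamma\perp\beta$. Compare Weyl's dimension formula at $\mu+\rho$ and at $s_\gamma(\la+\rho)$. In both, the factor of $\beta$ is $[29]$, and it cancels the factor of $\theta$ in the denominator. The other factors agree at $\xi$. So $\chi_{\la'}(\xi^{2\rho})=-\chi_\la(\xi^{2\rho})$, and $T(\la)$ is negligible.
\end{proof}

\begin{prop}\label{prop:tilting}
The category $\T(\xi)$ is modular and is generated by $T(\theta)$. Its simple objects are the $\Delta(\la)$ with $\la\in\Lambda$.
\end{prop}

\begin{proof}
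The Weyl factors of $T(\theta)\otimes\Delta(\la)$ other than $\Delta(\la)$ are the $\Delta(\la+\al)$ with $\al$ a root and $\la+\al$ dominant. We have $m(\la+\al)\le m(\la)+1$ unless $\al=\beta_5$, which requires $\la_4>0$. So for $m(\la)\le4$ this tensor product is the direct sum of its Weyl factors. Consecutive terms of the sequences $\vp_8,\vp_7,\vp_6,\vp_5,\vp_4$ and $\vp_8,\vp_1,\vp_2,\vp_3$ differ by roots. Hence every $T(\vp_i)$, and so every $T(\mu)$, is a summand of a tensor power of $T(\theta)$.

To determine the simple objects, it now suffices to show that for $\la\in\Lambda$, each summand $T(\mu)$ of $T(\theta)\otimes T(\la)$ with $\mu\notin\Lambda$ is negligible. If $m(\mu)\le7$, this follows from Lemma \ref{lem:table}. Otherwise $\mu=\la_*+\al$ with $(\al,\beta_5)=1$, and $\mu_2$ is $1$ or $2$. The case $\mu_2=2$ is also covered by Lemma \ref{lem:table}. If $\mu_2=1$, then $\al+\al_2$ is a root pairing to $2$ with $\beta_5$. So $\al=\gamma_2$ and $\mu=\vp_2+\vp_3+\vp_8$. Then $T(\mu)$ is a summand of $T(\theta)\otimes T(\vp_2+\vp_3)$, which is negligible because $\vp_2+\vp_3$ has two walls.

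It remains to prove modularity. A loop coloured by a tilting module $T$ acts on $\Delta(\mu)$ by $(\ch T)(\xi^{2(\mu+\rho)})$. If $\Delta(\mu)$ is transparent, then all characters agree at $\xi^{2(\mu+\rho)}$ and $\xi^{2\rho}$, so $\mu+\rho\in W\rho+29Q$.

For $\mu\in\Lambda$ with wall $\beta$, the roots with $e\ge0$ form a chain from $\theta$ to $\beta$. Its successive differences $\al_{i_1},\dots,\al_{i_d}$ follow a path from the node $0$ of the affine Dynkin diagram. If $d>0$, then $\mu+\rho$ lies in the interior of the face of type $i_d\ne0$ of the alcove indexed by $s_0s_{i_1}\cdots s_{i_{d-1}}$. But $\rho$ lies on a face of type $0$. So $d=0$ and $\mu=0$.
\end{proof}

\subsection{Equality of link invariants}

By Theorem \ref{thm:main}(1), $B$ is lisse and rational, and Lemma \ref{lem:weights} applies to it. Decompose
\[
M=L_{k'}(\g)\otimes L_1(\g)=\bigoplus_NU_N\otimes N
\]
over the irreducible $B$-modules $N$. The diagonal $\widehat\g$ acts on each $U_N$, at level $-30+\kappa$ with $\kappa=29/5$. Its Sugawara operator $L_0^\g=L_0-L_0^B$ acts on a $\widehat\g$-primary vector of type $\mu$ by $5C(\mu)/58$. So the eigenvalues of $L_0^\g$ on $M$ are nonnegative, and its kernel is $B$ by \eqref{eq:coset}.

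For $a\in\g$ put
\[
\phi(a)=a_{(-1)}\vac\otimes\vac-k'\,\vac\otimes a_{(-1)}\vac.
\]
These vectors are $\widehat\g$-primary, and they form the eigenspace of $L_0^\g$ in $M_1$ with eigenvalue $150/29$. The modes of $B$ that lower the weight annihilate them, and the zero modes act by scalars by Schur's lemma. So they generate a $B$-module $\g\otimes X\subset M$ consisting of $\widehat\g$-primary vectors, where $X$ is irreducible of conformal dimension $-121/29$. We have
\begin{equation}\label{eq:phi}
\phi(a)_{(1)}\phi(a')=k'(k'+1)(a,a')\vac,
\end{equation}
so $X$ is self-dual.

\begin{lemma}\label{lem:noZ}
For $v,v'\in\g\otimes X$, the component of $Y(v,z)v'$ in $U_Z\otimes Z$ is zero.
\end{lemma}

\begin{proof}
The eigenvalues of $L_0^\g$ on $U_Z\otimes Z$ are positive integers. Suppose the lemma fails, and let $s$ be the least eigenvalue at which some $Y(v,z)v'$ has a nonzero component in $U_Z\otimes Z$. For $n>0$ we have $a_{(n)}Y(v,z)v'=z^nY(a_{(0)}v,z)v'$, so these components are $\widehat\g$-primary. Their $\g$-types occur in $\g\otimes\g$. Hence $s=5C(\mu)/58$ for some $\mu$ in \eqref{eq:five}. None of these numbers is a positive integer.
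\end{proof}

\begin{prop}\label{prop:links}
We have $t_X=t_{T(\theta)}$, where $T(\theta)$ is taken in $\T(\zeta^{12})$.
\end{prop}

\begin{proof}
Let $H$ be the space of genus zero correlation functions of $B$ with $2n$ insertions of $X$. By the construction of the tensor structure \cite{Hu}, $H=\Hom(X^{\otimes2n},B)$, and the monodromy action of $\mathrm{Br}_{2n}$ is given by the braiding. Let $K$ be the space of solutions of the Knizhnik--Zamolodchikov equations with parameter $\kappa$, valued in the invariant functionals on $\g^{\otimes2n}$.

Choose a basis $G_j$ of $H$. For $v_i=a_i\otimes x_i\in\g\otimes X$, the correlation function of $M$ is a conformal block for $B$ in the arguments $x_i$. So
\[
\bigl(\vac,Y(v_1,z_1)\cdots Y(v_{2n},z_{2n})\vac\bigr)=\sum_jF_j(a;z)\,G_j(x;z).
\]
The $v_i$ are $\widehat\g$-primary and $L_{-1}=L_{-1}^\g+L_{-1}^B$, so the usual derivation of the Knizhnik--Zamolodchikov equations gives $F_j\in K$. The left side is rational and symmetric. Hence $\Gamma=\sum F_j\otimes G_j\in K\otimes H$ is invariant under $\mathrm{Br}_{2n}$.

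Let $\sigma_i$ be the standard generators of $\mathrm{Br}_{2n}$. The eigenvalues of $\sigma_i^2$ on $K$ are $e^{\pi i(C(\mu)-120)/\kappa}$ for $\mu$ in \eqref{eq:five}, and they are distinct. Let $E$ be the product over odd $i$ of the spectral projectors of $\sigma_i^2$ belonging to $\mu=0$. For a braid $b$, the function $\tr_K(Eb)$ is holomorphic in $\kappa$ near $29/5$. The Drinfeld--Kohno theorem \cite{Dr} computes it for generic $\kappa$, and so by continuity
\begin{equation}\label{eq:DK}
\tr_K(Eb)=J_b(e^{\pi i/\kappa})\big/d(e^{\pi i/\kappa})^n.
\end{equation}
Here $J_b$ is the quantum $E_8$ invariant of the plat closure of $b$, coloured by $\g$, and $d$ is the quantum dimension of $\g$. Taking $b=1$ shows that $E$ has rank one.

Let $\Pi$ be the rank one projector on $H$ defined by $\pi^{\otimes n}$. Since $\Gamma$ is invariant under each $\sigma_i^2$, the vector $(E\otimes1)\Gamma$ is the part of $\Gamma$ in which every pair $(v_{2i-1},v_{2i})$ fuses to $B$-modules of integral conformal dimension. The part in which such a pair fuses to $N$ is obtained by projecting $Y(v_{2i-1},z_{2i-1}-z_{2i})v_{2i}$ to $U_N\otimes N$. So Lemmas \ref{lem:weights} and \ref{lem:noZ} give
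\[
(E\otimes1)\Gamma=(1\otimes\Pi)\Gamma.
\]
This vector is nonzero. Indeed, for $v_i=\phi(a_i)$ the coefficient of $\prod_i(z_{2i-1}-z_{2i})^{-2}$ in it is a product of the scalars in \eqref{eq:phi}.

Apply $E\otimes\Pi$ to the identity $(b\otimes1)\Gamma=(1\otimes b^{-1})\Gamma$. Since both projectors have rank one, we find $\tr_K(Eb)=\tr_H(\Pi b^{-1})$. Inverting $b$ replaces its plat closure by the mirror image. So by \eqref{eq:DK}, $t_X(b)$ is the value of $J_b/d^n$ at $e^{-5\pi i/29}=-\zeta^{12}$. The weight lattice of $E_8$ is even, so $J_b$ and $d$ involve only even powers of the quantum parameter \cite{Le}. We may therefore evaluate at $\zeta^{12}$ instead.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}

We check the hypotheses of Proposition \ref{prop:recognition} for $\T(\zeta^{12})$ and the fusion subcategory $\CC\subset\Rep B$ generated by $X$. The first category is modular and generated by $T(\theta)$, by Proposition \ref{prop:tilting}. The object $T(\theta)$ is separated, because the five summands of its square have distinct twists.

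Next we show that $X$ is separated. The objects $X$ and $T(\theta)$ have the same twist $\vartheta=\zeta^{24}$. Let $f$ be a polynomial equal to $1$ at $\vartheta^{-2}$ and to $0$ at the other $29$th roots of unity. By Lemma \ref{lem:weights}, applying $f$ to the double braiding gives the projector of $X\otimes X$ onto $B\oplus Z^{\oplus l}$, where $l$ is the multiplicity of $Z$. Both partial traces of $\pi$ equal $1/\dim X$, so in $\mathrm{Br}_4$ we have
\[
t_X\bigl(f(\sigma_2^2)\bigr)=\frac{1+l\dim Z}{(\dim X)^2},\qquad t_X(\sigma_2)\,t_X(\sigma_2^{-1})=\frac1{(\dim X)^2}.
\]
For $T(\theta)$ the two left sides are equal. By Proposition \ref{prop:links} they are equal for $X$. Since $\dim Z\ne0$, we get $l=0$, so $X$ is separated.

To see that $\CC$ is nondegenerate, note that a simple object of its M\"uger centre has twist $\pm1$, so it is $B$ or $Z$. If $Z$ occurred, the centre would be a symmetric category of rank two, and $Z$ would be invertible of order two. Its double braiding with any irreducible $B$-module would then be both a sign and a $29$th root of unity. So $Z$ would be transparent in the modular category $\Rep B$, which is impossible.

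Propositions \ref{prop:recognition} and \ref{prop:links} now give a braided equivalence $\T(\zeta^{12})\simeq\CC$. So $\CC$ has $44$ simple objects, and it equals $\Rep B$. Two ribbon structures on a braided fusion category differ by signs. All twists on both sides are $29$th roots of unity, so the equivalence preserves them. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Let $\mathcal{O}_p$ and $\mathcal{D}_p$ be the subcategories of $\Rep\W_p$ spanned by the $M_{\nu,x_0}$ and by the $M_{\rho,\eta}$. By \eqref{eq:S} and the Verlinde formula, they are modular subcategories that centralise each other, and $\Rep\W_p\simeq\mathcal{O}_p\boxtimes\mathcal{D}_p$ \cite{Mu}. Up to a scalar, the first factor in \eqref{eq:S} is a Galois conjugate of the $S$-matrix of $L_{p-30}(\g)$. This gives the fusion rules of $\mathcal{O}_p$.

By \eqref{eq:h} and \eqref{eq:S}, the twists and normalised $S$-matrix of $\mathcal{D}_p$ are obtained from those of $\mathcal{D}_{30}=\Rep A$ by the automorphism $\zeta\mapsto\zeta^p$. By Theorem \ref{thm:main} they are those of $\T(\zeta^{12p})$. This proves (1).

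For (2), write $p=30+29r$. By repeated use of \cite{ACL}, the algebra $L_{-30+30/29}(\g)\otimes L_1(\g)^{\otimes r}$ is a finite direct sum of modules $L_{-30+p/29}(\la)\otimes N_\la$ with $\la$ dominant. The $N_\la$ are modules over a tensor product $N$ of $r$ rational principal $W$-algebras.

By \cite{ACF}, the subregular reduction of this algebra is $A\otimes L_1(\g)^{\otimes r}$, with a modified conformal vector on the second factor, and the reduction of $L_{-30+p/29}(\la)$ is $M_{\la+\rho,x_0}$. So $A\otimes L_1(\g)^{\otimes r}$ is a conformal extension of $\W_p\otimes N$ by an object of $\mathcal{O}_p\boxtimes\Rep N$.

This object is centralised by $\mathcal{D}_p$, and $L_1(\g)$ is holomorphic. So induction is a braided tensor functor $\mathcal{D}_p\to\Rep A$ that preserves twists \cite{CKM}. It is fully faithful because $\mathcal{D}_p$ is nondegenerate \cite[Corollary 3.26]{DMNO}. Both categories have $44$ simple objects, so it is an equivalence. \qed

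\begin{rem}
The corollary can be tested against the numerical data in \cite{ABEY}. For $p=31$ it assigns to $\la=3\vp_8$ the dimension
\[
\frac{[4][5][9]}{[10][11][12]}\approx-0.9016,\qquad [n]=\frac{\xi^n-\xi^{-n}}{\xi-\xi^{-1}},\quad\xi=\zeta^{24}.
\]
In the numbering of \cite[Section 3.4]{ABEY}, one finds $|S_{43,38}/S_{43,43}|\approx5.2880/5.8653\approx0.9016$.
\end{rem}

\end{document}
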